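\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}{\mathsf{M}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
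\newcommand{\ii}{\mathrm{i}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title{The Exact Range of Duality for Meyer Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the values of $\eps$ for which a single set of $\eps$-dual
characters characterises Meyer sets. In $\RR^d$, every $0<\eps<2$ works, and
relative denseness can be weakened to positive density on both sides of the
duality. In an arbitrary locally compact Abelian group, the range always
contains $0<\eps<\sqrt2$. We compute it exactly, endpoint included, for every
group which contains a Meyer set. Lastly, we obtain a zero--two law for the
approximation of algebraic characters by continuous ones.
\end{abstract}

\maketitle

\section{Introduction}

The sets introduced by Meyer \cite{Mey72} for problems of harmonic analysis
have become a standard model for quasicrystals. They can be described as the
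relatively dense subsets of model sets, by the discreteness of their
difference sets \cite{Lag}, or by a duality which extends the one between a
lattice and its reciprocal lattice \cite{Mey95,Moo}. This paper is about the
last description.

Let $G$ be a locally compact Abelian group (LCAG). The $\eps$-dual set of
$\vL\subset G$ is
\[
  \vL^\eps:=\{\chi\in\hG \mid |\chi(x)-1|\le\eps \text{ for all } x\in\vL\}.
\]
Only $0<\eps<2$ is of interest, since $\vL^2=\hG$. A relatively dense set
$\vL$ is a Meyer set exactly when all the sets $\vL^\eps$ are relatively
dense, and one small value of $\eps$ is already enough. In $\RR^d$, Moody's
characterisation \cite[Thm.~9.1]{Moo} allows any $\eps<\frac12$, while Meyer
\cite{Mey95} studied the duality at $\eps=1$. Strungaru
\cite[Thm.~1.8]{Str} extended the characterisation to $\sigma$-compact LCAGs.
He proved that a relatively dense $\vL$ is a Meyer set if and only if
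$\vL^\eps$ is a model set for one, or all, $\eps<\frac{\sqrt3}{2}$, and if
and only if $\vL^\eps$ is relatively dense for one $\eps<\frac{\sqrt3}{6}$.
We know of no such criterion for $\eps>1$, even in $\RR^d$.

We will find the optimal range. It depends on the torsion of $G$ and of $\hG$.
Put $G[k]:=\{x\in G\mid kx=0\}$, and let $p(G)$ be the least $k\ge1$ for which
$G[k]$ is not discrete, with $p(G)=\infty$ if there is none. When finite,
$p(G)$ is a prime. With $\eps_n:=2\cos\frac{\pi}{2n}$ and $\eps_\infty:=2$,
we define
\[
   E(G):=(0,\eps_{p(G)}),
\]
apart from two exceptional cases, in both of which $p(G)=2$.
\begin{itemize}
\item[(E1)] If $p(G)=2$ and $G$ has exponent $2m$ with $m$ odd, then
  $E(G):=\bigl(0,2\sin\frac{(m+1)\pi}{4m}\bigr)$.
\item[(E2)] If $p(G)=2$, and $G$ has infinite exponent and no discrete
  subgroup isomorphic to $\ZZ$ or $\ZZ/4\ZZ$, then $E(G):=(0,\sqrt2\,]$.
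\end{itemize}

We also weaken relative denseness to a positive density condition, and call
the sets which satisfy it \emph{large}; see Definition~\ref{def:large}.
Relatively dense sets are large. In $\RR^d$, a set is large when it has a
uniformly discrete subset of positive upper Banach density. Our main result
reads as follows.

\begin{theorem}\label{main}
Let $G$ be any LCAG, let $\vL\subset G$ be large, and let
$\eps\in E(G)\cap E(\hG)$. Then, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\vL$ is a subset of a model set.
\item[(ii)] $\vL^\delta$ is relatively dense for all $\delta>0$.
\item[(iii)] $\vL^\eps$ is a model set.
\item[(iv)] $\vL^\eps$ is relatively dense.
\item[(v)] $\vL^\eps$ is large.
\end{itemize}
If $G$ contains a Meyer set, then for every other $\eps\in(0,2)$ the
equivalence fails for some relatively dense $\vL$.
\end{theorem}

Thus both constants $\frac{\sqrt3}{2}$ and $\frac{\sqrt3}{6}$ of \cite{Str}
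can be replaced by $\sqrt2$, and by no larger constant valid for all groups.
The range is all of $(0,2)$ for $\RR^d$, for compactly generated Abelian Lie
groups, for $\QQ_p$ and for the adeles of a number field. It is
$(0,2\cos\frac{\pi}{2p})$ for $\RR\times\FF_p(\!(t)\!)$, and $(0,\sqrt2\,]$
for $\QQ_3\times\FF_2(\!(t)\!)$. In Euclidean space, we obtain the following
dichotomy.

\begin{corollary}\label{euclid}
Let $\vL,\vG\subset\RR^d$ be relatively dense. Then, either
$\{x\cdot y\mid x\in\vL,\ y\in\vG\}$ is dense modulo $1$, or both $\vL$ and
$\vG$ are Meyer sets.
\end{corollary}

The usual proofs place $\vL-\vL$ or $\vL-\vL-\vL$ inside a dual set with a
larger parameter. For $\eps\ge\sqrt2$, the arc $\{|z-1|\le\eps\}$ covers half
of the unit circle, so that this step loses all information. We use instead
that a character which omits an arc on $\vL$ has a small power with non-zero
average over $\vL$. Together with Bessel's inequality, this shows that
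$\vL^\eps$ is discrete, as in the finiteness theorems of Amice and Kahane
\cite{Ami,Kah}. It also shows that every infinite subset of $\vL^\eps$ has a
non-zero difference in one fixed discrete set. From this, we extract a large
part $B$ of $\vL^\eps$ which lies in a model set, and then we conclude from
$\vL\subset B^\eps$. The passage from large Fourier coefficients to additive
structure is familiar from approximate duality in finite groups \cite{BLR}.
The use of almost periods of a convolution goes back to \cite{BM}, and in
additive combinatorics to \cite{CS,San}.

The paper is organised as follows. Sections~\ref{sec:large} and~\ref{sec:bm}
collect what we need about densities and about the Baake--Moody construction.
Section~\ref{sec:ramsey} contains the extraction argument. In
Section~\ref{sec:dual}, we prove the equivalence below the critical value, and
in Section~\ref{sec:crit} we complete its proof. Section~\ref{sec:sharp}
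establishes sharpness, and also finds the exact range of the single
implication (iv)$\,\Rightarrow\,$(i). In Section~\ref{sec:harm}, we show that
on a relatively dense set in $\RR^d$ which is not harmonious, almost every
algebraic character has distance $2$ from all continuous ones.

\section{Large sets}\label{sec:large}

No countability assumption is made on $G$. Both $G$ and $\hG$ are written
additively, so that $k\chi$ is the function $\chi^k$, and $G$ is identified
with the dual of $\hG$. We write $\theta_G$ for a Haar measure, $\TT$ for the
unit circle, and $T_tf:=f(\cdot-t)$.

A set $S\subset G$ is \emph{relatively dense} if $S+K=G$ for some compact $K$,
and \emph{locally finite} if it meets each compact set in a finite set. It is
\emph{weakly uniformly discrete}, or WUD, if $\sup_x\#(S\cap(x+K))<\infty$ for
each compact $K$. It suffices to check this for one compact neighbourhood of
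$0$. Torsion enters our arguments through the next observation.

\begin{lemma}\label{lem:pre}
If $1\le k<p(G)$ and $S$ is WUD, then $\{x\in G\mid kx\in S\}$ is WUD.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $U$ of $0$ with $(U-U)\cap G[k]=\{0\}$.
Multiplication by $k$ maps $x+U$ injectively into a translate of the compact
set $\{ku\mid u\in U\}$.
\end{proof}

Taking $S=G[l]$ with $l<p(G)$ shows that a finite $p(G)$ is prime.

Let $\mean$ be a translation invariant mean on the space $C_{\mathsf u}(G)$ of
bounded uniformly continuous functions. Let $f$ be a bounded function which
vanishes outside a WUD set. For $\varphi\in C_{\mathsf c}(G)$, the function
$f*\varphi:=\sum_s f(s)\,T_s\varphi$ lies in $C_{\mathsf u}(G)$. If $f\ge0$,
then $\varphi\mapsto\mean(f*\varphi)$ is positive and translation invariant,
and hence a multiple of $\theta_G$. By linearity, for any such $f$ there is a
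number $\dens(f)$ with
\begin{equation}\label{eq:dens}
  \mean(f*\varphi)=\dens(f)\int_G\varphi\dd\theta_G
  \qquad\text{for all }\varphi\in C_{\mathsf c}(G).
\end{equation}
The functional $\dens$ is linear, positive and translation invariant. We call
it a \emph{density}, and put $\dens(A):=\dens(1_A)$ for WUD sets $A$.

\begin{definition}\label{def:large}
A set is \emph{large} if it contains a WUD set $A$ with $\dens(A)>0$ for some
density.
\end{definition}

\begin{lemma}\label{lem:large}
Let $K$ be compact. If $\vL+K=G$, or if $\vL+K$ contains a measurable set of
positive upper density along a F{\o}lner sequence, then $\vL$ is large.
\end{lemma}

\begin{proof}
Fix a compact neighbourhood $U$ of $0$, and let $A\subset\vL$ be maximal such
that the sets $a+U$, $a\in A$, are disjoint. Then $A$ is WUD and
$\vL\subset A+U-U$. Hence $1_{\vL+K}\le 1_A*\varphi$ for some
$0\le\varphi\in C_{\mathsf c}(G)$. In the first case,
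$\mean(1_A*\varphi)>0$ for every mean. In the second case, this holds for a
suitable weak-$*$ cluster point of the F{\o}lner averages.
\end{proof}

It is well known that a set of positive density has a relatively dense
difference set. We need a uniform version.

\begin{lemma}\label{lem:diff}
Let $A$ be WUD with $\dens(A)>0$. Then, there is a compact set $C$ such that
$A'-A'+C=G$ for all $A'\subset A$ with $\dens(A')=\dens(A)$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_{\mathsf c}(G)$ be non-zero with support $K$, and put
$g=1_A*\varphi$. If $\mean(T_{t_i}g\cdot T_{t_j}g)=0$ for $1\le i<j\le n$,
then Cauchy--Schwarz, applied to $\sum_iT_{t_i}g$, gives
$n^2\mean(g)^2\le n\,\mean(g^2)$. So there is a maximal such family
$t_1,\dots,t_n$. For each $t\in G$, we then have
$\mean(T_tg\cdot T_{t_i}g)>0$ for some $i$. The function $g'=1_{A'}*\varphi$
satisfies $\mean(|g-g'|)=0$, and so $T_tg'\cdot T_{t_i}g'$ is not identically
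zero. Therefore $t\in A'-A'+t_i+K-K$.
\end{proof}

If $A\subset\vL$ is WUD with $\dens(A)>0$, we call
$\mu(f):=\dens(f1_A)/\dens(A)$ an \emph{average on $\vL$}. It is defined for
all bounded functions $f$ on $\vL$. Whenever convenient, we regard these as
continuous functions on the Stone--\v Cech compactification $\beta\vL$ of the
discrete set $\vL$, and $\mu$ as a Radon probability measure on $\beta\vL$.

\begin{lemma}\label{lem:bessel}
Let $\mu$ be an average on $\vL$, let $f$ be bounded on $\vL$, let $c>0$ and
$1\le k<p(\hG)$. Then, $\{\chi\in\hG\mid|\mu(f\chi^k)|\ge c\}$ is WUD.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pre}, we may assume $k=1$. Fix
$0\le\varphi\in C_{\mathsf c}(G)$ with integral $1$, and a compact
neighbourhood $V$ of $0\in\hG$ with $|\int\varphi\xi\dd\theta_G|\ge\frac12$
for $\xi\in V$. Given $\chi\in\hG$, let $g=(f\chi1_A)*\varphi$. Since
$g\xi=(f\chi\xi1_A)*(\varphi\xi)$, Eq.~\eqref{eq:dens} yields
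$|\mean(g\xi)|\ge\frac12\dens(A)\,|\mu(f\chi\xi)|$ for $\xi\in V$. Characters
are orthonormal for $\mean$, and so Bessel's inequality gives
\[
  \sum_{\xi\in V}|\mu(f\chi\xi)|^2\le
  4\dens(A)^{-2}\,\|f\|_\infty^2\,\|1_A*\varphi\|_\infty^2 .
\]
This bound does not depend on $\chi$.
\end{proof}

The following consequence explains the condition in (E2).

\begin{lemma}\label{lem:four}
If $\chi^2=-1$ holds $\mu$-almost everywhere for some $\chi\in\hG$ and some
average $\mu$, then $\hG$ has a discrete subgroup isomorphic to $\ZZ$ or
$\ZZ/4\ZZ$.
\end{lemma}

\begin{proof}
We have $\mu(\chi^{4j})=1$ for all $j\in\ZZ$. By Lemma~\ref{lem:bessel}, the
group generated by $4\chi$ is WUD, and so $\chi$ generates a discrete group.
As $\chi=\pm\ii$ almost everywhere, the order of $\chi$ is infinite or
divisible by $4$.
\end{proof}

\section{The Baake--Moody construction for seminorms}\label{sec:bm}

A \emph{cut and project scheme} $(G\times H,\cL)$ consists of an LCAG $H$ and
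a discrete cocompact subgroup $\cL\subset G\times H$ which projects
injectively to $G$ and densely to $H$. We write its elements as $(x,x^\star)$,
and put $\oplam(W):=\{x\mid (x,x^\star)\in\cL,\ x^\star\in W\}$. If $W$ is
relatively compact with non-empty interior, $\oplam(W)$ is a \emph{model set}.
A \emph{Meyer set} is a relatively dense subset of a model set. Model sets and
their difference sets are uniformly discrete. The results of this section are
known \cite{BM,Mey72,Moo,Str}; we include proofs because $G$ need not be
$\sigma$-compact.

\begin{lemma}\label{lem:dual}
Model sets are relatively dense. If $\vL$ is a subset of a model set, then
$\vL^\delta$ is relatively dense for all $\delta>0$.
\end{lemma}

\begin{proof}
Let $V\subset H$ be open and non-empty. As $O$ runs through the relatively
compact open subsets of $G$, the sets $\cL+O\times(-V)$ form a directed open
cover of $G\times H$. Since $\cL$ is cocompact, one of them is all of
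$G\times H$, and then $\oplam(V)+O=G$.

Now let $\vL\subset\oplam(W)$ with $W$ compact. By Pontryagin duality, the
annihilator of $\cL$ defines a cut and project scheme in
$\hG\times\widehat H$. The set
$V=\{\eta\in\widehat H\mid|\eta-1|<\delta\text{ on }W\}$ is open and
non-empty. In the dual scheme, $\oplam(V)$ is relatively dense and contained
in $\vL^\delta$.
\end{proof}

A \emph{seminorm} on $G$ is a symmetric subadditive function
$\rho\colon G\to[0,\infty)$ with $\rho(0)=0$. It need not be continuous.

\begin{proposition}\label{prop:bm}
Let $\rho$ be a seminorm. Assume that all balls
$P_\delta:=\{\rho\le\delta\}$, $\delta>0$, are relatively dense, and that one
of them is locally finite.
\begin{itemize}
\item[(i)] If $X+P_\delta$ is locally finite for some $\delta>0$, then $X$ is
  totally bounded for $\rho$.
\item[(ii)] Every totally bounded set is a subset of a model set, and every
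  totally bounded ball $P_\eps$ is a model set.
\end{itemize}
\end{proposition}

\begin{proof}
Claim (i). Let $0<\delta'\le\delta$, and let $G=P_{\delta'}+K$ with $K$
compact. Then $X\subset P_{\delta'}+F$ for the finite set
$F=K\cap(X+P_\delta)$.

Claim (ii). Let $x\mapsto x^\star$ be the map from $(G,\rho)$ to its Hausdorff
completion $H$, and extend $\rho$ to $H$. Suppose that $P_{4r}$ is locally
finite. By (i), $P_{3r}$ is totally bounded, so that the open ball of radius
$3r$ in $H$ is relatively compact. Thus $H$ is an LCAG. The group
$\cL=\{(x,x^\star)\mid x\in G\}$ is discrete, because $P_r$ is locally finite.
Let $G=P_r+K$ with $K$ compact. Given $(x,h)\in G\times H$, choose $y$ with
$\rho(h-y^\star)\le r$, and write $x-y=t+k$ with $t\in P_r$ and $k\in K$. Then
\[
  (x,h)-\bigl(y+t,(y+t)^\star\bigr)\in K\times\{\rho\le2r\}.
\]
Hence $\cL$ is cocompact, and we have a cut and project scheme. If $X$ is
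totally bounded, the closure $W$ of $X^\star$ is compact, and so lies in a
compact set with non-empty interior. If $X=P_\eps$, then $W$ lies between the
open and the closed ball of radius $\eps$, so that $P_\eps=\oplam(W)$ is a
model set.
\end{proof}

\section{Finding model sets inside large sets}\label{sec:ramsey}

A relatively dense set with WUD difference set is a Meyer set; see
\cite{Lag,LO,Kon} for $\RR^d$ and \cite{BLM} for compactly generated groups.
We need a variant in which only some of the differences are under control.

\begin{proposition}\label{prop:extract}
Let $B,S\subset G$ be WUD. Assume that $\dens(B)>0$, and that
$\dens\bigl(B\setminus(b+S)\bigr)=0$ for every $b\in B$. Then, $B$ is a subset
of a model set.
\end{proposition}

\begin{proof}
On the bounded functions which vanish outside some WUD set, we use the
semi-inner product $\langle g,h\rangle=\dens(g\overline h)$ and its seminorm
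$\|\cdot\|$. If $g,h\ge0$ are such functions and $a>0$, then
\begin{equation}\label{eq:pop}
  \{z\in G\mid\langle g,T_zh\rangle\ge a\}\ \text{ is WUD.}
\end{equation}
Indeed, given a compact $K$, there is an $N$ such that
$\sum_{z\in Z}T_zh\le N$ for every finite subset $Z$ of any translate of $K$.
If $Z$ lies in the set \eqref{eq:pop}, then $a\,\#Z\le N\dens(g)$.

Let $\alpha=\dens(B)\le\dens(S)$, and define
\[
  c:=\frac{\alpha^2}{4\dens(S)},\qquad
  \eta(t):=\dens\bigl(B\cap(B+t)\bigr),\qquad f:=\max\{\eta-c,0\}.
\]
Note that $\eta$ is even and $\eta(0)=\alpha>2c$.

\emph{Step 1: $B\subset F+\{\eta>2c\}$ for a finite set $F$.}
Let $b_1,\dots,b_n\in B$ satisfy $\eta(b_i-b_j)\le2c$ for $i\ne j$. For
$g=\sum_i1_{B-b_i}$, we have $\langle g,1_S\rangle=n\alpha$ and
$\|g\|^2\le n\alpha+2cn^2$. By Cauchy--Schwarz,
$n^2\alpha^2\le n\alpha\dens(S)+\frac12n^2\alpha^2$, so that $n$ is bounded.
We take for $F$ a maximal family of this kind.

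\emph{Step 2: $R:=B+\{\eta>c\}$ is WUD.}
Let $b\in B$ and $\eta(t)>c$. Up to a set of density zero, $B+t$ is contained
in $S+b+t$. Hence $\langle1_B,T_{b+t}1_S\rangle>c$, and \eqref{eq:pop}
applies. In particular, $f$ vanishes outside a WUD set, and $\|f\|>0$ by
Step~1.

\emph{Step 3: $\{T_bf\mid b\in B\}$ is totally bounded for $\|\cdot\|$.}
Define a linear map $\Phi$ by
\[
  (\Phi h)(x):=1_R(x)\,\langle h,1_{B+x}\rangle .
\]
If $h_1,\dots,h_n$ are orthonormal, Bessel's inequality gives
$\sum_j|\Phi h_j|^2\le\alpha1_R$ pointwise. Thus
$\sum_j\|\Phi h_j\|^2\le\alpha\dens(R)$, and $\Phi$ induces a
Hilbert--Schmidt, hence compact, operator on the Hausdorff completion. So the
functions $\Phi1_{B+b}=1_R\,T_b\eta$, $b\in B$, form a totally bounded set.
Since $T_bf$ vanishes outside $R$, we have $T_bf=\max\{\Phi1_{B+b}-c,0\}$. The
map $u\mapsto\max\{u-c,0\}$ is a contraction on real functions, which proves
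the claim.

\emph{Step 4: The cut and project scheme.}
Consider the seminorm $\rho(t)=\|T_tf-f\|$. If $\rho(t)\le\|f\|$, then
$\langle f,T_tf\rangle\ge\frac12\|f\|^2$. So this ball is locally finite by
\eqref{eq:pop}. By Step~3, $B$ is totally bounded for $\rho$. Given
$\delta>0$, split $B$ into finitely many parts of diameter at most $\delta$.
One part has positive density. Its difference set lies in $P_\delta$, and is
relatively dense by Lemma~\ref{lem:diff}. Now Proposition~\ref{prop:bm}
completes the proof.
\end{proof}

\begin{remark}\label{rem:lag}
Taking $S=B-B$, we see that the criterion recalled at the beginning of this
section is available in our setting. In particular, translates of Meyer sets
are Meyer sets, and so is the union of a Meyer set and a finite set. \exend
\end{remark}

The hypothesis of Proposition~\ref{prop:extract} can be arranged under a much
weaker assumption, at the price of passing to a subset.

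\begin{corollary}\label{cor:ramsey}
Let $\vG\subset G$ be large and let $S$ be WUD. If every infinite subset of
$\vG$ contains two distinct points whose difference lies in $S$, then $\vG$
contains a large subset of a model set.
\end{corollary}

\begin{proof}
We may assume that $0\in S=-S$. Let $B_0\subset\vG$ be WUD with
$\dens(B_0)>0$. As long as it is possible, choose $b_j\in B_j$ such that
$B_{j+1}:=B_j\setminus(b_j+S)$ has positive density. The points $b_j$ are
distinct, and no two of them differ by an element of $S$. So the process stops
at some $B_j$, and Proposition~\ref{prop:extract} applies to this set.
\end{proof}

\section{$\eps$-dual characters below the critical value}\label{sec:dual}

Let $I_\eps:=\{z\in\TT\mid|z-1|\le\eps\}$ and $\sigma_n:=(-1)^{n-1}$. For
$n\ge2$, the arc $I_{\eps_n}$ consists of the points $\ee^{\ii t}$ with
$|t|\le\pi-\frac\pi n$. It contains all $n$ solutions of $z^n=\sigma_n$, two of
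which are its endpoints. For a probability measure $\mu$ and a measurable
$\TT$-valued function $w$, we put
\[
   b_n(w):=\max_{1\le k<n}|\mu(w^k)| .
\]
The next lemma uses a classical device from the trigonometric moment problem.

\begin{lemma}\label{lem:trig}
Let $2\le n<\infty$.
\begin{itemize}
\item[(i)] There is a constant $C_n$ such that
  $\mu(|w^n-\sigma_n|^2)\le C_n\,b_n(w)$ whenever $w$ takes values in
  $I_{\eps_n}$.
\item[(ii)] If $\eps<\eps_n$, there is a $c=c(n,\eps)>0$ such that
  $b_n(w)\ge c$ whenever $w$ takes values in a rotated copy of $I_\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i). Let $\zeta$ and $\overline\zeta$ be the endpoints of $I_{\eps_n}$.
On $\TT$, consider
\[
  Q(z):=\frac{|z^n-\sigma_n|^2}{\Real z+\cos\frac\pi n}
  =\frac{-2\sigma_n\,z^{1-n}(z^n-\sigma_n)^2}{(z-\zeta)(z-\overline\zeta)} .
\]
This is a trigonometric polynomial of degree at most $n-1$ which vanishes at
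all solutions of $z^n=\sigma_n$. Averaging over these solutions shows that its
constant coefficient is zero. In the interior of $I_{\eps_n}$, the first
denominator lies in $(0,2]$. Hence $|z^n-\sigma_n|^2\le2Q(z)$ on $I_{\eps_n}$,
and integration gives (i).

Claim (ii). Rotations do not change $b_n(w)$, so we may assume that $w$ takes
values in $I_\eps$. Choose $0<t<\frac\pi n$ with
$\ee^{\ii t}I_\eps\subset I_{\eps_n}$. Applying (i) to $w$ and to
$\ee^{\ii t}w$, we get $|\ee^{\ii nt}-1|\le2\sqrt{C_n\,b_n(w)}$ from the
triangle inequality in $L^2(\mu)$.
\end{proof}

It costs nothing to allow phase factors, and we will need them in
Section~\ref{sec:harm}. For $u\colon\vL\to\TT$, let
\[
  \vL^\eps_u:=\{\chi\in\hG\mid \overline u\chi
  \text{ maps $\vL$ into a rotated copy of }I_\eps\}.
\]
Note that $\vL^\eps\subset\vL^\eps_1$. The sets $\vL^\delta$ are the balls of
the seminorm
\[
   \rho_\vL(\chi):=\sup_{x\in\vL}|\chi(x)-1| .
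\]

\begin{proposition}\label{prop:model}
Let $\vL$ be a large subset of a model set, and let
$0<\eps<\eps_{p(\hG)}$. Then, $\rho_\vL$ satisfies the assumptions of
Proposition~\ref{prop:bm}, the set $\vL^\eps$ is a model set, and each
$\vL^\eps_u$ is a subset of a model set.
\end{proposition}

\begin{proof}
All balls are relatively dense by Lemma~\ref{lem:dual}. Choose a finite
$2\le n\le p(\hG)$ and $\delta>0$ with $\eps+\delta<\eps_n$, and let $\mu$ be
an average on $\vL$. By Lemma~\ref{lem:trig}(ii), there is a $c>0$ with
\[
  \vL^\eps_u+\vL^\delta\ \subset\ \vL_u^{\eps+\delta}\ \subset\
  \bigcup_{1\le k<n}\{\chi\mid|\mu(\overline u^{\,k}\chi^k)|\ge c\}.
\]
The last set is WUD by Lemma~\ref{lem:bessel}. The case $u=1$ shows that
$\vL^\delta$ is locally finite. All claims now follow from
Proposition~\ref{prop:bm}.
\end{proof}

For the converse, we start with no information on $\vL$ beyond its size. The
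key step is the following.

\begin{proposition}\label{prop:gram}
Let $\mu$ be an average on $\vL$, let $u\colon\vL\to\TT$, let $c>0$, and let
$2\le n\le p(\hG)$ be finite. If $\vG\subset\hG$ is large and
$b_n(\overline u\chi)\ge c$ for all $\chi\in\vG$, then $\vG$ contains a large
subset of a model set.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bessel}, the set
\[
  S:=\bigcup_{1\le k<n}\{\xi\in\hG\mid|\mu(\xi^k)|\ge c^2/2\}
\]
is WUD. Fix an integer $N\ge2/c^2$. Any infinite subset of $\vG$ contains
distinct $\chi_1,\dots,\chi_N$ with $|\mu(\overline u^{\,k}\chi_j^k)|\ge c$
for one and the same $k<n$. For suitable $z_j\in\TT$, Cauchy--Schwarz gives
\[
  N^2c^2\le\Bigl|\mu\Bigl(\overline u^{\,k}\sum_jz_j\chi_j^k\Bigr)\Bigr|^2
  \le\mu\Bigl(\Bigl|\sum_jz_j\chi_j^k\Bigr|^2\Bigr)
  \le N+N^2\max_{i\ne j}\bigl|\mu\bigl((\chi_i\overline{\chi_j})^k\bigr)\bigr|.
\]
Hence $\chi_i-\chi_j\in S$ for some $i\ne j$, and Corollary~\ref{cor:ramsey}
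applies in $\hG$.
\end{proof}

\begin{theorem}\label{thm:twist}
Let $\vL\subset G$ and $\vG\subset\hG$ be large, and let
$0<\eps<\min\{\eps_{p(G)},\eps_{p(\hG)}\}$. Assume that there are functions
$u\colon\vL\to\TT$ and $v\colon\vG\to\TT$ with
\[
  |\chi(x)-u(x)v(\chi)|\le\eps\qquad\text{for all }x\in\vL,\ \chi\in\vG .
\]
Then, both $\vL$ and $\vG$ are subsets of model sets.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trig}(ii) and Proposition~\ref{prop:gram}, $\vG$ contains a
large subset $B$ of a model set. Since $\vL\subset B^\eps_v$,
Proposition~\ref{prop:model}, applied in $\hG$, shows that $\vL$ is a subset
of a model set. The claim for $\vG$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{euclid}]
If the inner products are not dense modulo $1$, the numbers
$\ee^{2\pi\ii x\cdot y}$ lie in a rotated copy of $I_\eps$ for some $\eps<2$.
As $p(\RR^d)=\infty$, Theorem~\ref{thm:twist} applies with constant $u$ and
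$v$.
\end{proof}

\section{The critical value}\label{sec:crit}

We now look at the two halves of the preceding argument when
$\eps=\eps_{p(\hG)}$. We start with the counterpart of
Proposition~\ref{prop:model}.

\begin{proposition}\label{prop:end1}
Assume that $\hG$ has no discrete subgroup isomorphic to $\ZZ$ or $\ZZ/4\ZZ$.
If $\vL\subset G$ is a large subset of a model set, then $\vL^{\sqrt2}$ is a
model set.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:model} and~\ref{prop:bm}, we have to show that
$\vL^{\sqrt2}$ is totally bounded for $\rho_\vL$. Let $\mu$ be an average on
$\vL$, and let $\Omega\subset\beta\vL$ be its support. For bounded $f$ and
$c>0$,
\begin{equation}\label{eq:tb}
  \{\chi\mid|\mu(f\chi)|\ge c\}\ \text{ is totally bounded for }\rho_\vL .
\end{equation}
Indeed, if $\delta\|f\|_\infty\le c/2$, its sum with $\vL^\delta$ is WUD by
Lemma~\ref{lem:bessel}, and Proposition~\ref{prop:bm}(i) applies.

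Suppose that $(\chi_j)$ is a $\rho_\vL$-separated sequence in $\vL^{\sqrt2}$.
By \eqref{eq:tb},
\begin{equation}\label{eq:weak}
  \mu(f\chi_j)\longrightarrow0\qquad\text{for every bounded $f$ on $\vL$.}
\end{equation}
Since $\Real\chi_j\ge0$ on $\vL$, we get
\[
  \mu(|\chi_j^2+1|^2)=4\mu\bigl((\Real\chi_j)^2\bigr)
  \le4\Real\mu(\chi_j)\longrightarrow0 .
\]
By \eqref{eq:tb} again, we may pass to a subsequence along which $\chi_j^2$
converges uniformly. The limit equals $-1$ on $\Omega$. Hence, for large $j$,
we can write
\[
   \chi_j=\ii s_j\ee^{\ii t_j}\quad\text{on }\Omega,
\]
with continuous real functions $s_j,t_j$, where $s_j=\pm1$ and
$\|t_j\|_\infty\to0$. The inequality $\Real\chi_j\ge0$ means that
$s_jt_j=-|t_j|$. By Lemma~\ref{lem:four}, $t_j$ is not identically zero.

Choose $m_j\in4\NN$ with $m_j\|t_j\|_\infty\to1$. On $\Omega$, we have
$\chi_j^{m_j}=\ee^{\ii m_jt_j}$, and so $\Real\mu(\chi_j^{m_j})>\frac12$ for
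large $j$. A third application of \eqref{eq:tb} gives a subsequence along
which $m_jt_j$ converges uniformly on $\Omega$ to a continuous function $t$
with $\|t\|_\infty=1$. Then
\[
  \int_\Omega t\chi_j\dd\mu=\ii\int_\Omega s_jm_jt_j\dd\mu+o(1)
  \longrightarrow-\ii\int_\Omega|t|\dd\mu\ne0 .
\]
As $t$ extends continuously to $\beta\vL$, this contradicts \eqref{eq:weak}.
\end{proof}

The other half of the argument can fail only in a very rigid situation.

\begin{definition}
The group $G$ is \emph{$p$-resonant} if there are relatively dense sets
$M\subset G$ and $Z\subset\hG$ with $\chi(x)^p=\sigma_p$ for all $x\in M$ and
$\chi\in Z$.
\end{definition}

For instance, a group with a lattice is $p$-resonant for every odd $p$.

\begin{proposition}\label{prop:end2}
Let $p=p(\hG)$ be finite, and assume that $G$ is not $p$-resonant. If $\vL$
and $\vL^{\eps_p}$ are large, then $\vL^{\eps_p}$ contains a large subset of a
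model set.
\end{proposition}

\begin{proof}
Let $\mu$ be an average on $\vL$, and let $A\subset\vL^{\eps_p}$ be WUD with
$\dens(A)>0$. For $\delta\ge0$, put
\[
  Z_\delta:=\{\chi\in\hG\mid\|\chi^p-\sigma_p\|_{L^2(\mu)}\le\delta\}.
\]
By Lemma~\ref{lem:trig}(i), $b_p(\chi)\ge\delta^2/C_p$ on
$A\setminus Z_\delta$. If this set has positive density for some $\delta>0$,
we are done by Proposition~\ref{prop:gram}. We assume the contrary, and show
that $G$ is $p$-resonant.

Each $A_\delta:=A\cap Z_\delta$, $\delta>0$, now has the same density as $A$.
By Lemma~\ref{lem:diff}, there is one compact set $C$ with
$A_\delta-A_\delta+C=\hG$ for all $\delta>0$. Since
$A_\delta+A_\delta-A_\delta\subset Z_{3\delta}$, it follows that
$Z_\delta+C=\hG$ for all $\delta>0$.

Fix $\xi\in\hG$. For $\chi\in Z_1$, we have $|\mu(\chi^p)|\ge\frac12$. So, by
Lemma~\ref{lem:bessel} with $k=1$, the element $p\chi$ takes only finitely
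many values as $\chi$ runs through $Z_1\cap(\xi-C)$. The same is then true of
$\|\chi^p-\sigma_p\|_{L^2(\mu)}$. The infimum of these norms is $0$, and so it
is attained. This proves that $Z_0+C=\hG$.

Let $D$ be the group generated by $\{p\chi\mid\chi\in Z_0\}$. Each $\xi\in D$
equals a constant $\mu(\xi)\in\{\pm1\}$ almost everywhere. Thus $D$ is
discrete by Lemma~\ref{lem:bessel}, and $\xi\mapsto\mu(\xi)$ is a character of
$D$. This character is the evaluation at some $x_0\in G$. The annihilator
$D^\perp$ is cocompact in $G$, and the sets $M=x_0+D^\perp$ and $Z=Z_0$ show
that $G$ is $p$-resonant.
\end{proof}

We can now prove the positive part of the main theorem.

\begin{theorem}\label{thm:halves}
Let $\vL\subset G$ be large, and let $\eps\in E(\hG)$.
\begin{itemize}
\item[(i)] If $\vL$ is a subset of a model set, then $\vL^\eps$ is a model
  set.
\item[(ii)] If $\vL^\eps$ is large, it contains a large subset of a model set.
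\end{itemize}
\end{theorem}

\begin{proof}
If $\eps<\eps_{p(\hG)}$, then (i) is in Proposition~\ref{prop:model}, and (ii)
follows from Lemma~\ref{lem:trig}(ii) and Proposition~\ref{prop:gram}.

Suppose that $\hG$ is as in (E1). All characters then take values in the
$2m$-th roots of unity. Those roots which lie in $I_\eps$ are of the form
$\ee^{\pi\ii j/m}$ with $|j|\le\frac{m-1}2$. Hence $\vL^\eps=\vL^{\eps'}$ for
some $0<\eps'<\sqrt2$, and we are back in the first case.

Finally, suppose that $\hG$ is as in (E2) and $\eps=\sqrt2$. Then (i) is
Proposition~\ref{prop:end1}. By Lemma~\ref{lem:four}, $G$ is not $2$-resonant,
and so (ii) is Proposition~\ref{prop:end2}.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{main}]
The implication (i)$\,\Rightarrow\,$(ii) is Lemma~\ref{lem:dual}, and
(i)$\,\Rightarrow\,$(iii) is Theorem~\ref{thm:halves}(i). Each of (ii) and
(iii) implies (iv), which implies (v) by Lemma~\ref{lem:large}.

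Assume (v). As $\eps\in E(\hG)$, Theorem~\ref{thm:halves}(ii) provides a large
$B\subset\vL^\eps$ which is a subset of a model set. As $\eps\in E(G)$,
Theorem~\ref{thm:halves}(i), applied in $\hG$, shows that $B^\eps$ is a model
set. It contains $\vL$, which proves (i).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We begin with an example which shows that $\sqrt2$ cannot be allowed in
general, even for Delone sets in compactly generated metrisable groups.

\begin{example}
Let $G=\ZZ\times(\ZZ/2\ZZ)^\NN$. Let $g_j$ be the $j$-th unit vector for
$j\ge1$, and $g_j=0$ for $j\le0$. The set $\vL=\{(4j+1,g_j)\mid j\in\ZZ\}$ is
a Delone set. It is not a Meyer set, because $\vL-\vL$ contains infinitely
many points of the compact set $\{4\}\times(\ZZ/2\ZZ)^\NN$. The characters
$(n,g)\mapsto\ii^n\xi(g)$, where $\xi$ is any character of $(\ZZ/2\ZZ)^\NN$,
form a Delone set in $\hG$. They take only the values $\pm\ii$ on $\vL$, and
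so they lie in $\vL^{\sqrt2}$. \exend
\end{example}

The same mechanism works in general. Let $U_p$ be the group of $p$-th roots of
unity.

\begin{lemma}\label{lem:obs}
Assume that $G$ contains a Meyer set. Let $\eps\in(0,2)\setminus E(G)$, so
that $p=p(G)$ is finite. Then, there are a Meyer set $\vG\subset\hG$ and a
point $x_0\in G$ with $\chi(x_0)U_p\subset I_\eps$ for all $\chi\in\vG$.
\end{lemma}

\begin{proof}
Let $M\subset G$ be a Meyer set. For $x_0\in G$ and $0<\delta\le1$, the set
$\vG(x_0,\delta):=(M\cup\{x_0\})^\delta$ is a model set, by
Remark~\ref{rem:lag} and Proposition~\ref{prop:model}. If $p$ is odd, then
$U_p\subset I_{\eps_p}\subset I_\eps$, and we take $x_0=0$ and $\vG=M^1$. Let
now $p=2$, so that $\eps\ge\sqrt2$. We have three cases.

\emph{First case: $G$ is as in \textup{(E1)}, or has an element of order $4$.}
This covers all groups of finite exponent. Choose $x_0$ of order $2m$ and
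$\chi_0\in\hG$ with $\chi_0(x_0)=\ee^{\pi\ii(m+1)/(2m)}$, respectively $x_0$
of order $4$ and $\chi_0(x_0)=\ii$. Then $\pm\chi_0(x_0)\in I_\eps$. For small
$\delta$, all elements of $\vG(x_0,\delta)$ are trivial at $x_0$, and we take
$\vG=\chi_0+\vG(x_0,\delta)$.

\emph{Second case: $G$ has infinite exponent and $\eps>\sqrt2$.}
The subgroups $\chi(G)$ of $\TT$ do not have bounded order, and so their union
is dense. Hence we can choose $x_0$ and $\chi_0$ such that $\pm\chi_0(x_0)$
are interior points of $I_\eps$. Again, $\vG=\chi_0+\vG(x_0,\delta)$ works for
small $\delta$.

\emph{Third case: $\eps=\sqrt2$, and some $x_0$ generates a discrete copy of
$\ZZ$.} By (E2), this is the only case left. By the structure theorem,
$G=\RR^d\times G_0$, where $G_0$ has a compact open subgroup $K$. The image of
$x_0$ in $\RR^d\times G_0/K$ has infinite order. So there is a continuous
homomorphism $\ell\colon G\to\RR$ with $\ell(x_0)=1$. For
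$\chi\in\vG(x_0,1)$, write $\chi(x_0)=\ee^{\ii t(\chi)}$ with
$|t(\chi)|\le\frac\pi3$, and define
\[
  \chi'(x):=\chi(x)\,\ee^{\ii(\frac\pi2-t(\chi))\ell(x)},\qquad
  \vG:=\{\chi'\mid\chi\in\vG(x_0,1)\}.
\]
Then $\chi'(x_0)=\ii$. The differences $\chi'-\chi$ stay in a compact set, and
so $\vG$ is relatively dense. Moreover, $t(\chi_1)-t(\chi_2)$ is the principal
argument of $(\chi_1-\chi_2)(x_0)$. Thus $\chi_1'-\chi_2'$ depends only on
$\chi_1-\chi_2$, and differs from it by an element of a fixed compact set.
Therefore $\vG-\vG$ is WUD, and $\vG$ is a Meyer set by Remark~\ref{rem:lag}.
\end{proof}

The next result completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{thm:sharp}
Assume that $G$ contains a Meyer set, and let $0<\eps<2$.
\begin{itemize}
\item[(i)] If $\eps\notin E(G)$, there is a relatively dense $\vL\subset G$
  which is not a Meyer set, but for which $\vL^\eps$ is relatively dense.
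\item[(ii)] If $\eps\notin E(\hG)$, there is a Meyer set $\vL\subset G$ for
  which $\vL^\eps$ is not a model set.
\end{itemize}
\end{theorem}

\begin{proof}
Claim (i). Take $\vG$ and $x_0$ from Lemma~\ref{lem:obs}, and let
$\vL=\vG^\eps$. This set is relatively dense by Lemma~\ref{lem:dual}, and
$\vL^\eps\supset\vG$. But $\vL$ contains $x_0+G[p]$, which is not locally
finite.

Claim (ii). By Proposition~\ref{prop:model}, $\hG$ contains a Meyer set. So we
can apply Lemma~\ref{lem:obs} to $\hG$. We obtain a Meyer set $\vL\subset G$
for which $\vL^\eps$ contains a coset of the non-discrete group
$\hG[p(\hG)]$.
\end{proof}

One may ask for the range of the implication (iv)$\,\Rightarrow\,$(i) by
itself. In a discrete group, every relatively dense set is a Meyer set. In all
other groups, at most one further value of $\eps$ is gained.

\begin{theorem}\label{thm:single}
Let $G$ be non-discrete and contain a Meyer set. Let $q=p(\hG)$ and
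$0<\eps<2$. Then, the following statements are equivalent.
\begin{itemize}
\item[(i)] Every relatively dense $\vL\subset G$ for which $\vL^\eps$ is
  relatively dense is a Meyer set.
\item[(ii)] $\eps\in E(G)$, and either $\eps\in E(\hG)$, or $\eps=\eps_q$ and
  $G$ is not $q$-resonant.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii). By Theorem~\ref{thm:halves}(ii) or Proposition~\ref{prop:end2},
$\vL^\eps$ contains a large subset $B$ of a model set. As before, $B^\eps$ is
a model set containing $\vL$.

Now assume that (ii) fails. By Theorem~\ref{thm:sharp}(i), we may suppose that
$\eps\in E(G)\setminus E(\hG)$. Then $q$ is finite and $\eps\ge\eps_q$. We
claim that there are relatively dense $M\subset G$ and $Z\subset\hG$ with
\begin{equation}\label{eq:coset}
  \chi(x)U_q\subset I_\eps\qquad\text{for all }x\in M,\ \chi\in Z .
\end{equation}
If $\eps=\eps_q$, this holds because $G$ is $q$-resonant. Let $\eps>\eps_q$.
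If $G$ has infinite exponent, pick $\eps_q<\eps'<\eps$. Lemma~\ref{lem:obs},
applied to $\hG$ and $\eps'$, gives a Meyer set $M$ and $\chi_0\in\hG$ with
$\chi_0(M)U_q\subset I_{\eps'}$, and we take $Z=\chi_0+M^{\eps-\eps'}$. If $G$
has finite exponent, apply the lemma to $\eps$ itself, and take
$Z=\chi_0+M^\delta$ with $\delta$ so small that all elements of $M^\delta$ are
trivial on $M$. This proves the claim.

By the structure theorem, $\hG[q]$ has a compact open subgroup $C$, which is
infinite. Its dual $G/C^\perp$ is an infinite discrete vector space over
$\FF_q$, in which $M$ has infinite image. Choose $y_1,y_2,\ldots\in M$ with
linearly independent images. Since $C^\perp$ is open and $G$ is not discrete,
we can choose distinct $h_1,h_2,\dots$ in a compact subset of $C^\perp$. Let
\[
   \vL:=M\cup\{y_j+h_j\mid j\in\NN\}.
\]
This set is relatively dense. It is not a Meyer set, as $\vL-\vL$ contains all
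the $h_j$.

Let $\chi\in Z$. Every coset of $U_q$ meets $I_\eps$, and so there are
$\omega_j\in U_q$ with $\chi(y_j+h_j)\,\omega_j\in I_\eps$. By linear
independence, some $\xi\in C$ satisfies $\xi(y_j+h_j)=\omega_j$ for all $j$.
Together with \eqref{eq:coset}, this gives $\chi+\xi\in\vL^\eps$. Hence
$Z\subset\vL^\eps+C$, and $\vL^\eps$ is relatively dense. So (i) fails.
\end{proof}

We complete the section by showing that positive density in
Theorem~\ref{main}(v) cannot be replaced by any slower rate of growth, however
small $\eps$ is.

\begin{example}
Let $w(R)>0$ tend to $0$ as $R\to\infty$. Choose
$\frac12>\alpha_1>\alpha_2>\dots>0$ tending to $0$ so fast that
$\alpha_j>R^{-2}$ implies $w(R)\le\ee^{-j^2}$. The Delone set
\[
  \vL=\{0,-1,-2,\dots\}\cup\{j+\alpha_j\mid j\ge1\}\subset\RR
\]
is not a Meyer set, since $\vL-\vL$ accumulates at $1$. Identify $y\in\RR$
with the character $x\mapsto\ee^{2\pi\ii xy}$. Fix $\eps>0$ and integers
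$R\ge N\ge2\pi/\eps$, and let $J=\#\{j\mid\alpha_j>R^{-2}\}$. By the
pigeonhole principle, at least $RN^{-J}$ integers $k\in[0,R]$ have $k\alpha_j$
within $1/N$ of an integer for all $j\le J$. For $j>J$, we have
$k\alpha_j\le1/N$ anyway. So all these $k$ lie in $\vL^\eps$. As $J\to\infty$
with $R$, we get
\[
  \#(\vL^\eps\cap\ZZ\cap[0,R])\ \ge\ R\,\ee^{-J^2}\ \ge\ R\,w(R)
\]
for all large $R$. \exend
\end{example}

\section{A zero--two law for harmonious sets}\label{sec:harm}

Let $\hG_{\mathrm b}$ be the compact group of all, not necessarily continuous,
characters of $G$, with its Haar probability measure. For
$\psi\in\hG_{\mathrm b}$, put
\[
  D_\vL(\psi):=\inf_{\chi\in\hG}\ \sup_{x\in\vL}|\psi(x)-\chi(x)|\ \in[0,2].
\]
The set $\vL$ is \emph{harmonious} if $D_\vL=0$ everywhere. We show that a
large set which is not harmonious is very far from being so.

\begin{theorem}\label{thm:02}
Let $G$ be metrisable, and let $\vL\subset G$ be large. If $\vL$ is a subset
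of a model set, it is harmonious. Otherwise,
\[
   D_\vL(\psi)\ge\min\{\eps_{p(G)},\eps_{p(\hG)}\}
   \qquad\text{for almost all }\psi\in\hG_{\mathrm b}.
\]
In particular, for $G=\RR^d$, either $D_\vL=0$ everywhere or $D_\vL=2$ almost
everywhere.
\end{theorem}

\begin{proof}
The sets
$V_\eps:=\{\psi\in\hG_{\mathrm b}\mid|\psi-1|\le\eps\text{ on }\vL\}$ are
compact. The first claim is due to Meyer \cite{Mey72}. By
Lemma~\ref{lem:dual}, for each $\eps>0$ there is a compact $K\subset\hG$ such
that the compact set $V_\eps+K$ contains the dense subgroup $\hG$. It thus
equals $\hG_{\mathrm b}$, and $D_\vL\le\eps$.

For the second claim, suppose that $\{D_\vL<\eps\}$ is not a null set for some
$\eps<\min\{\eps_{p(G)},\eps_{p(\hG)}\}$. This set lies in $V_\eps+\hG$, and
$\hG$ is $\sigma$-compact. So there is a compact $K\subset\hG$ such that
$X=V_\eps+K$ has measure $a>0$. Let $(F_n)$ be a F{\o}lner sequence of compact
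sets in $\hG$, and put
\[
  g_n(\psi):=\frac{\theta_{\hG}(\{\chi\in F_n\mid\chi+\psi\in X\})}
  {\theta_{\hG}(F_n)} .
\]
By Fubini's theorem, each $g_n$ has integral $a$. By Fatou's lemma, applied to
$1-g_n$, there is a $\psi$ with $\limsup_n g_n(\psi)>0$. Let
$\vG=\{\chi\in\hG\mid\chi+\psi\in V_\eps\}$. Then
$\vG+K=\{\chi\in\hG\mid\chi+\psi\in X\}$, and so $\vG$ is large by
Lemma~\ref{lem:large}. Now Theorem~\ref{thm:twist}, with $u=\overline\psi$ and
$v=1$, shows that $\vL$ is a subset of a model set.
\end{proof}

\begin{remark}
Metrisability cannot be dropped here, nor from the condition of harmoniousness
in \cite[Thm.~1.8]{Str}, whose proof uses that $\hG$ is $\sigma$-compact. Let
$J=\TT^\NN$, let $G$ be the compact group $\TT^J$, and put
$x_n=(j(n))_{j\in J}$. Every $\TT$-valued function on
$\vL=\{x_n\mid n\in\NN\}$ is the restriction of a coordinate character. Thus
$\vL$ is harmonious and relatively dense, but it is not locally finite. \exend
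\end{remark}

\section{Concluding remarks}

The constants in the earlier characterisations came from the triangle
inequality. The true obstruction is of a different nature: the arc $I_\eps$
may contain a coset of the $p$-th roots of unity, for a prime $p$ such that
$G$ or $\hG$ has elements of order $p$ arbitrarily close to $0$. When there is
no such prime, the duality survives until the arc closes up to the full
circle.

Our arguments are qualitative. In $\RR^d$, the number of internal dimensions
needed for a Meyer set can be bounded in terms of the density of its
difference set \cite{Kon}. It would be interesting to have good bounds of this
type in terms of $2-\eps$ and the densities of $\vL$ and $\vL^\eps$.

\end{document}
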